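\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}

\title{Absence of order at every positive temperature\\ for a three-state Potts antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Square ice is the zero-temperature limit of the three-state Potts antiferromagnet on $\Z^2$, which is conjectured to have no long-range order at any positive temperature. We prove this after adding an explicit weak \emph{ferromagnetic} coupling on the diagonals of alternate faces, which vanishes at zero temperature. With this coupling, the three-valued spins have an exact continuous symmetry. The conjecture without the added coupling remains open.
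\end{abstract}

\section{Introduction}

\subsection{Main results}

Reducing a homomorphism from $\Z^2$ to $\Z$ modulo $3$ gives a proper three-colouring of the square lattice. This observation of Lenard (see \cite{Lieb}) identifies square ice with the three-state Potts antiferromagnet at zero temperature, a model that is now well understood. Its height function is delocalized \cite{CPST} and has logarithmic variance \cite{DHLRR}. Recent preprints prove its convergence to the Gaussian free field, in the plane \cite{OAI} and, given this, in domains \cite{ADHLM}; see also \cite{DKLM}.

Much less is known at positive temperature. Baxter \cite{Baxter} predicted that zero temperature is the critical point, so that the model is disordered as soon as the temperature is positive. Simulations and renormalization arguments agree \cite{FS,CJS}. However, a monochromatic edge can carry a vortex, around which the height is not single-valued, and the height function methods then no longer apply. The prediction is also sensitive to the lattice, since the same model orders at low temperature on other quadrangulations of the plane \cite{KSS,LDJSS}.

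This article treats all positive temperatures, at the price of a small change in the interaction. Call a face of $\Z^2$ \emph{black} if the coordinates of its lower-left corner have even sum, and \emph{white} otherwise. Each edge borders one black face, and each vertex belongs to two. For spins $\sigma_v\in\Z_3:=\Z/3\Z$, consider the Hamiltonian
\begin{equation}\label{eq:H}
H_{\beta,J}(\sigma):=\beta\sum_{uv\text{ edge}}\1[\sigma_u=\sigma_v]\;-\;J\sum_{\substack{uv\text{ diagonal}\\ \text{of a black face}}}\1[\sigma_u=\sigma_v].
\end{equation}
Given a finite set $D\subset\Z^2$ and a configuration $\xi$, let $\mu_D^\xi$ be the probability measure proportional to $e^{-H_{\beta,J}}$ on configurations equal to $\xi$ outside $D$, where only the terms meeting $D$ are kept. A \emph{Gibbs measure} is a measure on $\Z_3^{\Z^2}$ having these conditional laws. Set $\Lambda_n:=[-n,n]^2\cap\Z^2$.

For $0<\beta<\infty$, put $t:=e^{-\beta}$ and $J(\beta):=\log r$, where $r$ is the positive root of
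\begin{equation}\label{eq:r}
(1+t)(1+t^2)\,r^2-(1+t)\,r-2t=0.
\end{equation}
We will see that $0<J(\beta)<0.27$, and that $J(\beta)\sim2e^{-\beta}$ as $\beta\to\infty$. In particular, the zero-temperature limit is still the uniform proper colouring.

\begin{thm}\label{thm:main}
Let $0<\beta<\infty$ and $J=J(\beta)$. There exist $c,C\in(0,\infty)$ such that for every $n\ge1$, every finite $D\supset\Lambda_n$, every boundary condition $\xi$ and every $j\in\Z_3$,
\[
\big|\mu_D^\xi[\sigma_0=j]-\tfrac13\big|\le Cn^{-c}.
\]
Moreover, every Gibbs measure $\mu$ is invariant under cyclic permutation of the colours, and satisfies
\[
\big|\mu[\sigma_u=\sigma_v]-\tfrac13\big|\le C\|u-v\|_\infty^{-c}\qquad\text{for all }u\ne v.
\]
\end{thm}

The added coupling attracts spins of the same sublattice, so it is expected to favour antiferromagnetic order. Heuristically, Theorem~\ref{thm:main} therefore concerns a model that is more ordered than Baxter's. We cannot prove this comparison, and \emph{the case $J=0$ is not settled here}.

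The theorem is a special case of a Mermin--Wagner theorem for three-valued spins. List the spins $\sigma_P\in\Z_3^4$ of a black face $P$ counter-clockwise from the lower-left corner, and let $\omega:=e^{2\pi i/3}$. Any function on $\Z_3^4$ has a unique expansion
\begin{equation}\label{eq:fourier}
W(\sigma)=\sum_{\nu\in\{-1,0,1\}^4}\widehat W(\nu)\,\omega^{\nu\cdot\sigma},\qquad \widehat W(\nu)=\frac1{81}\sum_{\sigma\in\Z_3^4}W(\sigma)\,\omega^{-\nu\cdot\sigma}.
\end{equation}
The \emph{charge} of $\nu$ is the integer $q(\nu):=\nu_1+\dots+\nu_4$. Invariance of $W$ under cyclic permutation of the colours means that only charges divisible by $3$ appear. We call $W$ \emph{balanced} if only the charge $0$ appears.

Given a positive function $W_P$ on $\Z_3^4$ for each black face, we also write $\mu_D^\xi$ for the measure proportional to $\prod_{P\cap D\ne\emptyset}W_P(\sigma_P)$. This includes the model \eqref{eq:H}.

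\begin{thm}\label{thm:MW}
Suppose that every $W_P$ is positive and balanced, with $\max W_P\le\kappa\min W_P$. Let $0\le k<n$, and let $m\in\Z_3^{\Lambda_k}$ have $\ell$ non-zero entries and satisfy $\sum_vm_v\ne0$ in $\Z_3$. Then, for every finite $D\supset\Lambda_n$ and every $\xi$,
\[
\big|\mu_D^\xi[\omega^{m\cdot\sigma}]\big|\le(5\kappa)^{\ell}\Big(\frac{k+1}n\Big)^{10^{-4}\kappa^{-2}}.
\]
\end{thm}

No correlation inequality, integrability or translation invariance is required. For a weight having the symmetries of the colours and of the square, being balanced is a \emph{single} linear condition. This is why one adjustable coupling is enough.

The symmetry also restores a height function at positive temperature. Let $\T_n:=(\Z/n\Z)^2$ with $n\ge4$ even, and let $\mathcal G_n$ be the set of maps $g:\T_n\to\{-1,0,1\}$ that sum to zero over each black face. Every vertex $v$ touches two white faces. Read $g_v$ as the increment between them, measured counter-clockwise around the black face at $v$ whose lower-left corner has two even coordinates. Then $\mathcal G_n$ is the set of periodic gradients of integer-valued $1$-Lipschitz functions on the white faces. There are no vortices.

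\begin{thm}\label{thm:height}
For $0<\beta<\infty$ and $J=J(\beta)$,
\[
\sum_{\sigma\in\Z_3^{\T_n}}e^{-H_{\beta,J}(\sigma)}=\sum_{g\in\mathcal G_n}\ \prod_{P\text{ black}}w(g_P),
\]
where the weights $w$ are positive, invariant under $g\mapsto-g$ and the symmetries of the square, and given by
\begin{align*}
w(0,0,0,0)&=t^4r^2+2t^2r+4t+2r,& w(1,-1,1,-1)&=(1-t)\big((1+t)r-2t\big),\\
w(1,-1,0,0)&=(1-t)\big((1+t)r+t\big),& w(1,1,-1,-1)&=t^2(1-tr)^2+2t(1-t)(1-tr),\\
w(1,0,-1,0)&=t^4r^2+r-2t^2.
\end{align*}
\end{thm}

At zero temperature, the dual model is again square ice (Proposition~\ref{prop:ice}). This self-duality gives an exact form of roughness. An ice configuration on the dual of $\T_n$ defines a height function on $\Z^2$, whose \emph{periods} are its increments along $(n,0)$ and $(0,n)$.

\begin{corollary}\label{cor:third}
For every even $n\ge4$, exactly one third of the ice configurations on the $n\times n$ torus have both periods divisible by $3$.
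\end{corollary}

\subsection{Related results and open questions}

For three states on $\Z^2$ and $J=0$, the disorder results that we know of at positive temperature rest on Dobrushin-type or coupling criteria \cite{SS,GJMP}. They cover only a bounded range of $\beta$, whereas the correlation length is predicted to diverge like $e^{2\beta}$ \cite{CJS}. We know of no earlier all-temperature result for a three-state model with pair interactions whose zero-temperature limit is square ice.

The proof of Theorem~\ref{thm:MW} uses the complex translations of McBryan and Spencer \cite{MS}, which make the Mermin--Wagner theorem \cite{MW} quantitative. It is an old observation that discrete and continuous spins are interchangeable when the weights have few harmonics; see the loop models of \cite{DMNS}. Vernier, O'Brien and Fendley \cite{VOF} studied self-dual clock chains with two $U(1)$ symmetries, which are quantum counterparts of the zero-temperature picture. Proposition~\ref{prop:ice} is an instance of the graph polynomial expansion of Alon and Tarsi \cite{AT92,AT97}, and we claim little novelty for it. The new point is that grouping the interaction by black faces leaves only one obstruction to continuous symmetry, and that this obstruction can be removed at every temperature with positive pair weights.

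Baxter's critical curve appears in the same computation. With weights $s$ and $t$ for horizontal and vertical monochromatic edges, $s,t\neq1$, and no diagonal coupling, the face weight is balanced if and only if $(1+s)(1+t)=1$ (Remark~\ref{rem:Baxter}). This is the critical condition of \cite{Baxter} for three states. Its only non-negative solution is $s=t=0$, so the argument cannot apply directly at $J=0$.

\begin{question}
Does long-range order for $H_{\beta,0}$ imply long-range order for $H_{\beta,J(\beta)}$?
\end{question}

By Theorem~\ref{thm:main}, a positive answer would rule out colour order in the nearest-neighbour model at all positive temperatures. We also do not prove uniqueness of the Gibbs measure, and the power law is presumably not sharp.

\begin{question}
Is the height function of Theorem~\ref{thm:height} localized, with exponential decay of the colour correlations, for every $\beta<\infty$?
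\end{question}

\paragraph{Organisation of the paper} Section~\ref{sec:2} describes the symmetry and computes the Fourier coefficients of the Potts weight. Section~\ref{sec:3} proves Theorem~\ref{thm:MW}. The remaining results are deduced in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

\subsection{Rotating three-valued spins}

Identify a spin $\sigma_v$ with the angle $\theta_v=2\pi\sigma_v/3\in\Theta:=\{0,2\pi/3,4\pi/3\}$. Formula \eqref{eq:fourier} extends each face weight to $\C^4$ by
\[
W(\theta):=\sum_{\nu\in\{-1,0,1\}^4}\widehat W(\nu)\,e^{i\nu\cdot\theta}.
\]
The weight is balanced exactly when its extension is unchanged by adding the same number to the four angles. The extension of a positive weight may be negative at real angles outside $\Theta^4$, so it need not define a probability measure on continuous spins. We will use positivity only on $\Theta^4$.

\begin{lemma}\label{lem:shift}
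Let $D$ be finite, and let $F$ be a linear combination of the functions $\theta\mapsto e^{i\nu\cdot\theta}$ with $\nu\in\{-2,\dots,2\}^D$. Then $\sum_{\theta\in\Theta^D}F(\theta+\alpha)$ does not depend on $\alpha\in\C^D$.
\end{lemma}

\begin{proof}
If some $\nu_v$ belongs to $\{\pm1,\pm2\}$, then the sum of $e^{i\nu\cdot(\theta+\alpha)}$ over $\theta_v\in\Theta$ is zero. Only the constant term of $F$ contributes.
\end{proof}

Since each vertex belongs to two black faces, the lemma applies to any product of extended weights with one factor per black face.

\subsection{Fourier coefficients of the Potts weight}

Let $W_{s,t,r}$ be the face weight with a factor $s$, $t$ or $r$ for each monochromatic horizontal edge, vertical edge or diagonal, respectively. The model \eqref{eq:H} corresponds to $s=t=e^{-\beta}$ and $r=e^J$.

Up to permutations of the colours and symmetries of the square, the $81$ colourings of a face fall into six types. Let $S(\sigma)$ be the sum of $\omega^{\nu\cdot\sigma}$ over the eight vectors $\nu$ of charge $\pm3$, which are the permutations of $\pm(1,1,1,0)$. Each triple of corners contributes $2$ to $S$ if its colours are all equal or all distinct, and $-1$ otherwise. The table records these data. Its last four rows give the sum of $\omega^{\nu\cdot\sigma}$ over all $\sigma$ of each type.
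\[
\begin{array}{c|cccccc}
\text{type}&0000&0001&0011&0012&0101&0102\\ \hline
\text{number}&3&24&12&24&6&12\\
\text{mean of }W_{s,t,r}&s^2t^2r^2&str&\frac{s^2+t^2}2&\frac{s+t}2&r^2&r\\
S&8&-1&-4&2&-4&2\\ \hline
\nu=(1,-1,0,0)&3&6&3&-3&-3&-6\\
\nu=(1,0,-1,0)&3&6&-6&-12&6&3\\
\nu=(1,-1,1,-1)&3&-12&12&-12&-3&12\\
\nu=(1,1,-1,-1)&3&-12&3&6&6&-6
\end{array}
\]
To check the last four rows, note that each type is stable under $\sigma\mapsto-\sigma$. A colouring therefore counts as $1$ if $\nu\cdot\sigma=0$ in $\Z_3$, and as $-\frac12$ otherwise.

\begin{lemma}\label{lem:balanced}
The weight $W_{s,t,r}$ is balanced if and only if
\begin{equation}\label{eq:balance}
(1-s^2t^2)\,r^2-(1-st)\,r-s(1-s)-t(1-t)=0.
\end{equation}
\end{lemma}

\begin{proof}
By colour symmetry, only the charges $0$ and $\pm3$ can appear, and $\widehat W(\nu)=\widehat W(-\nu)$. The horizontal and vertical reflections preserve the weight and generate a group acting transitively on the corners. Hence the eight coefficients of charge $\pm3$ are equal. By the table, their sum is
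\[
\frac1{81}\sum_\sigma W_{s,t,r}(\sigma)S(\sigma)=\frac{24}{81}\Big(s^2t^2r^2-str-(s^2+t^2)+(s+t)-r^2+r\Big),
\]
which vanishes exactly when \eqref{eq:balance} holds.
\end{proof}

\begin{remark}\label{rem:Baxter}
At $r=1$, the left side of \eqref{eq:balance} equals $-(1-s)(1-t)\big((1+s)(1+t)-1\big)$.
\end{remark}

\begin{lemma}\label{lem:root}
For $0<t<1$, equation \eqref{eq:r} has a unique positive root $r$, and $W_{t,t,r}$ is balanced. Moreover, $1<r<\min\{1.3,1/t\}$, and $r=1+2t+O(t^2)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $p(r)$ be the left side of \eqref{eq:r}. Its leading coefficient is positive and $p(0)<0$, so it has one positive root. For $s=t$, the left side of \eqref{eq:balance} is $(1-t)p(r)$, which gives the second claim. The bounds follow from
\[
p(1)=t(t-1)(t+2)<0,\qquad t^2p(1/t)=1-t^3>0,\qquad p(1.3)\ge0.39-1.61t+1.69t^2>0,
\]
where the last quadratic has negative discriminant. The expansion follows from the implicit function theorem at $(t,r)=(0,1)$.
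\end{proof}

\section{Mermin--Wagner theory for balanced weights}\label{sec:3}

We first prove Theorem~\ref{thm:MW} using the following estimate, which is established in Section~\ref{sec:3.2}. For $a\in\R^4$, write $\osc(a):=\max_ja_j-\min_ja_j$.

\begin{proposition}\label{prop:cost}
Let $W$ be positive and balanced, with $\max W\le\kappa\min W$ on $\Theta^4$. Then $\sum_\nu|\widehat W(\nu)|\le\sqrt{19}\max W$. Furthermore, for $\theta\in\Theta^4$ and $a\in\R^4$ with $\osc(a)\le\frac14$,
\[
|W(\theta+ia)|\le W(\theta)\exp\big(K\osc(a)^2\big),\qquad K:=152\kappa^2.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:MW}}

Throughout the proof, products range over black faces meeting $D$, and the angles outside $D$ are fixed by $\xi$. Write $\mu_D^\xi[\omega^{m\cdot\sigma}]=N/Z$, where $Z$ is the partition function.

\paragraph{Step 1: absorbing the observable.}
Multiplying the product of the extended weights by $e^{\pm i\theta_v}$ can create the frequency $\pm3$, to which Lemma~\ref{lem:shift} does not apply. We therefore absorb the observable into the weights \emph{before} extending them.

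For each $v$ with $m_v\ne0$, choose a black face $P(v)$ containing $v$. Let $\mathcal S$ be the set of chosen faces. There are at most $\ell$ of them, and they lie in $\Lambda_R$, where $R:=k+1$. For $P\in\mathcal S$, set
\[
F_P(\sigma_P):=W_P(\sigma_P)\prod_{v:\,P(v)=P}\omega^{m_v\sigma_v}.
\]
The Fourier coefficients of $F_P$ are those of $W_P$, with indices shifted modulo $3$. By Proposition~\ref{prop:cost},
\begin{equation}\label{eq:l1}
\sum_\nu|\widehat F_P(\nu)|\le5\kappa\min W_P.
\end{equation}
Also, $\widehat F_P(\nu)=0$ unless $q(\nu)\equiv\sum_{v:\,P(v)=P}m_v$ modulo $3$. Expanding each $F_P$ as in \eqref{eq:fourier} gives
\begin{equation}\label{eq:expand}
N=\sum_{\boldsymbol\nu}N(\boldsymbol\nu)\prod_{P\in\mathcal S}\widehat F_P(\nu^P),\qquad
N(\boldsymbol\nu):=\sum_{\theta\in\Theta^D}\ \prod_{P\in\mathcal S}e^{i\nu^P\cdot\theta_P}\prod_{P\notin\mathcal S}W_P(\theta_P),
\end{equation}
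where $\boldsymbol\nu=(\nu^P)_{P\in\mathcal S}$ and $\nu^P\in\{-1,0,1\}^4$. In every term with a non-zero coefficient, the total charge $Q:=\sum_{P\in\mathcal S}q(\nu^P)$ is congruent to $\sum_vm_v$ modulo $3$. Hence $|Q|\ge1$.

\paragraph{Step 2: the complex translation.}
Fix such a term. Set $\delta:=1/(24K)$ and define
\[
a_v:=\begin{cases}\operatorname{sign}(Q)\,\delta\,\log\dfrac{n}{\max\{\|v\|_\infty,R\}}&\text{if }v\in\Lambda_n,\\[2mm] 0&\text{otherwise.}\end{cases}
\]
This function vanishes outside $D$ and is constant on $\Lambda_R$.

On a face where $a$ is not constant, the norm takes the values $j$ and $j+1$ for some $R\le j<n$. On such a face,
\[
\osc(a_P)=\delta\log\frac{j+1}j\le\frac\delta j\le\frac14.
\]
For each $j$ there are at most $8j+4\le12j$ such faces, so
\begin{equation}\label{eq:energy}
\sum_P\osc(a_P)^2\le\sum_{j=R}^{n-1}12j\cdot\frac\delta j\cdot\delta\log\frac{j+1}j=12\delta^2\log\frac nR.
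\end{equation}

The summand of $N(\boldsymbol\nu)$ has one factor per black face, and each factor has frequencies in $\{-1,0,1\}$. By Lemma~\ref{lem:shift}, we may replace $\theta$ by $\theta+ia$ without changing the sum. After this replacement, the product over $\mathcal S$ has modulus $(R/n)^{\delta|Q|}\le(R/n)^\delta$. Proposition~\ref{prop:cost} and \eqref{eq:energy} bound the other factors, and we obtain
\[
|N(\boldsymbol\nu)|\le\Big(\frac Rn\Big)^{\delta-12K\delta^2}\sum_{\theta\in\Theta^D}\prod_{P\notin\mathcal S}W_P(\theta_P)\le\Big(\frac Rn\Big)^{\delta/2}\frac Z{\prod_{P\in\mathcal S}\min W_P}.
\]
Inserting this in \eqref{eq:expand} and using \eqref{eq:l1} yields $|N|\le(5\kappa)^\ell(R/n)^{\delta/2}Z$. Since $\delta/2=1/(7296\kappa^2)\ge10^{-4}\kappa^{-2}$, the theorem follows.\qed

\begin{remark}\label{rem:centre}
The argument is unchanged if the boxes are centred at any other vertex.
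\end{remark}

\subsection{Proof of Proposition~\ref{prop:cost}}\label{sec:3.2}

There are $19$ vectors of charge zero in $\{-1,0,1\}^4$. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\Big(\sum_\nu|\widehat W(\nu)|\Big)^2\le19\sum_\nu|\widehat W(\nu)|^2=\frac{19}{81}\sum_\sigma W(\sigma)^2\le19(\max W)^2,
\]
which is the first claim.

Since $W$ is real on $\Theta^4$, we have $\widehat W(-\nu)=\overline{\widehat W(\nu)}$, and therefore $\overline{W(\theta+ia)}=W(\theta-ia)$. Multiplying the two expansions and symmetrising in $(\nu,\nu')$, we find
\[
|W(\theta+ia)|^2-W(\theta)^2=\sum_{\nu,\nu'}\widehat W(\nu)\widehat W(\nu')\,e^{i(\nu+\nu')\cdot\theta}\Big(\cosh\big((\nu-\nu')\cdot a\big)-1\Big).
\]
Because $W$ is balanced, the entries of $\nu-\nu'$ sum to zero in every non-zero term. Their absolute values sum to at most $8$. Subtracting $\frac12(\max_ja_j+\min_ja_j)$ from each entry of $a$ thus shows that
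\[
|(\nu-\nu')\cdot a|\le4\osc(a)\le1.
\]
Since $\cosh x-1\le x^2$ for $|x|\le1$, it follows that
\[
|W(\theta+ia)|^2\le W(\theta)^2+16\cdot19\,(\max W)^2\osc(a)^2\le W(\theta)^2\big(1+304\kappa^2\osc(a)^2\big).
\]
The inequality $\sqrt{1+x}\le e^{x/2}$ completes the proof.\qed

\section{Proofs of the theorems}\label{sec:4}

\subsection{Positive temperature}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The face weight of \eqref{eq:H} is $W_{t,t,r}$. It is positive, and it is balanced by Lemma~\ref{lem:root}. Theorem~\ref{thm:MW} applies with $\kappa=r^2t^{-4}$. Taking $k=0$ and $m_0=\pm1$, and using
\[
\1[\sigma_0=j]-\tfrac13=\tfrac13\big(\omega^{\sigma_0-j}+\omega^{j-\sigma_0}\big),
\]
we get the first claim with $c=10^{-4}\kappa^{-2}$.

Now let $\mu$ be a Gibbs measure, and let $m$ be finitely supported with $\sum_vm_v\ne0$ in $\Z_3$. Condition on the spins outside $\Lambda_n$, apply Theorem~\ref{thm:MW} and let $n\to\infty$. This gives $\mu[\omega^{m\cdot\sigma}]=0$. The remaining characters are unchanged by $\sigma\mapsto\sigma+1$. Since the characters span the local functions, $\mu$ is invariant under this map.

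Finally, suppose that $\|u-v\|_\infty\ge2$. Condition on the spins outside the box of radius $\|u-v\|_\infty-1$ centred at $u$, which determines $\sigma_v$. The first claim, with Remark~\ref{rem:centre} and $j=\sigma_v$, gives the two-point bound. Increasing $C$ covers the case $\|u-v\|_\infty=1$.
\end{proof}

\begin{remark}
For any $s,t\in(0,1)$, equation \eqref{eq:balance} has a unique positive root, which exceeds $1$ by Remark~\ref{rem:Baxter}. Theorem~\ref{thm:main} therefore extends, with the same proof, to unequal horizontal and vertical antiferromagnetic couplings.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $W=W_{t,t,r}$. Equation \eqref{eq:balance} reads $r^2=t^4r^2-t^2r-2t^2+2t+r$. Substituting this for the weight of type $0101$ in the table gives
\begin{align*}
9\widehat W(0,0,0,0)&=t^4r^2+2t^2r+4t+2r,& 9\widehat W(1,-1,1,-1)&=r-t^2r+2t^2-2t,\\
9\widehat W(1,-1,0,0)&=t^2r+t^2-t-r,& 9\widehat W(1,1,-1,-1)&=t^4r^2-2t^2r-t^2+2t,\\
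9\widehat W(1,0,-1,0)&=t^4r^2+r-2t^2.
\end{align*}
Up to symmetry, these are all the vectors of charge zero. Comparing with the statement, we see that
\[
9\widehat W(\nu)=(-1)^{\nu_1+\nu_3}w(\nu)=(-1)^{\nu_2+\nu_4}w(\nu).
\]
The weights $w$ are positive because $0<t<1<r<1/t$. In particular, $w(1,0,-1,0)\ge(1-t^2)^2$.

Now expand the weight of each black face in the partition function, and sum over the spins. A term survives only if, at each vertex, the frequencies from its two black faces are opposite. The sum over the spins then contributes $3^{n^2}$. The surviving terms are indexed by $g\in\mathcal G_n$, where $g_v$ is the frequency from the black face whose lower-left corner has two even coordinates. As $\widehat W$ is even, the partition function equals
\[
3^{n^2}\sum_{g\in\mathcal G_n}\prod_{P\text{ black}}\widehat W(g_P).
\]
There are $n^2/2$ black faces, so the powers of $3$ cancel. The sign of $\widehat W(g_P)$ is the product of $(-1)^{g_v}$ over the two vertices of $P$ with even coordinate sum. Each such vertex belongs to two black faces, so the signs cancel as well.
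\end{proof}

\subsection{Zero temperature}

Call a vertex of $\T_n$ even or odd according to the sum of its coordinates. For an orientation of the edges, let $d_v\in\{-2,\dots,2\}$ be the in-degree of $v$ minus $2$. The ice configurations are the orientations with $d=0$.

\begin{proposition}\label{prop:ice}
For even $n\ge4$ and every $m\in\Z_3^{\T_n}$,
\[
\sum_{\sigma\text{ proper}}\omega^{m\cdot\sigma}=\sum_{\substack{\text{orientations with}\\ d+m\equiv0\ (\mathrm{mod}\ 3)}}\ \prod_{v\text{ odd}}(-1)^{d_v}.
\]
In particular, $\T_n$ has as many proper three-colourings as ice configurations.
\end{proposition}

\begin{proof}
Put $z_v:=\omega^{\sigma_v}$. On a single face,
\[
\1[\sigma\text{ is proper}]=\frac{(z_1-z_2)(z_2-z_3)(z_3-z_4)(z_4-z_1)}{9\,z_1z_2z_3z_4}.
\]
Indeed, both sides vanish on improper colourings, and both are invariant under rotations of the face and cyclic permutations of the colours. It remains to check $(0,1,0,1)$ and $(0,1,0,2)$, where the identity follows from $(1-\omega)^2=-3\omega$ and $(1-\omega)(1-\omega^2)=3$. Taking the product over the black faces gives
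\[
\1[\sigma\text{ is proper}]=3^{-n^2}\prod_vz_v^{-2}\prod_{\substack{uv\text{ edge}\\ u\text{ even}}}(z_u-z_v).
\]
Expand the last product, orienting each edge towards the endpoint whose variable is chosen. An orientation contributes $3^{-n^2}\prod_vz_v^{d_v}\prod_{v\text{ odd}}(-1)^{d_v}$. Multiplying by $\omega^{m\cdot\sigma}$ and summing over $\sigma$ proves the formula. When $m=0$, the congruence forces $d=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:third}]
Given a proper colouring, assign to each oriented edge $uv$ the increment $\pm1$ congruent to $\sigma_v-\sigma_u$. The sum of the increments around a face lies in $\{0,\pm2,\pm4\}$ and is divisible by $3$, so it is zero. We obtain an ice configuration on the dual torus, and its periods are divisible by $3$. Conversely, each such configuration comes from exactly three colourings, one for each colour of the origin. The dual torus is isomorphic to $\T_n$, so Proposition~\ref{prop:ice} gives the result.
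\end{proof}

\end{document}
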